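\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\bK}{\overline{K}}

\title{Golod and tight manifolds in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iriye and Kishimoto showed that for a triangulated 3-manifold, Golodness and tightness are both equivalent to the moment-angle complex being a suspension. We extend this to every dimension $d$, replacing the coefficient field by a ring spectrum which orients the manifold and agrees with the sphere spectrum through dimension $d-5$. With ordinary coefficients, we prove the equivalence in all dimensions when the punctured manifold is stably a wedge of spheres, and we determine exactly which triangulations of orientable 6-manifolds have a suspension as their moment-angle complex.
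\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $K$ be a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$, and let $\F$ be a field. One calls $K$ \emph{$\F$-Golod} if the Koszul homology of its Stanley--Reisner ring over $\F$ has trivial products and trivial Massey products. By Baskakov, Buchstaber and Panov \cite{BBP}, this Koszul homology is the cohomology of the \emph{moment-angle complex}
\[
  Z_K=\bigl\{z\in(D^2)^m\bigm|\{i\mid |z_i|<1\}\in K\bigr\}.
\]
So if $Z_K$ is a suspension (we always mean up to homotopy), then $K$ is Golod over every field. The converse is false in general \cite{IY}.

Tightness is a condition of geometric origin \cite{KL}. For $\emptyset\ne I\subset[m]$, let $K_I$ be the full subcomplex on $I$, and let $j_I\colon K_I\to K$ be the inclusion. A connected complex $K$ is \emph{$\F$-tight} if every $j_I$ is injective in homology over $\F$. Our starting point is the following theorem.

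\begin{theorem}[Iriye and Kishimoto {\cite[Theorem 1.3]{IK2}}]\label{IK}
For a triangulation $M$ of a closed connected $\F$-orientable 3-manifold, the following are equivalent:
\begin{enumerate}
\item $M$ is $\F$-Golod;
\item $M$ is $\F$-tight;
\item $Z_M$ is a suspension.
\end{enumerate}
\end{theorem}

The implication (1) $\Rightarrow$ (2) holds in all dimensions \cite[Theorem 3.4]{IK2}, and the same authors later proved (2) $\Rightarrow$ (1) for all simplicial complexes \cite{IK3}. Kishimoto, Stanley and Valenzuela Ruiz \cite{KSV} characterized tight manifolds by the total Betti number of $Z_M$. Much less is known about (3). In dimensions $\ge 4$, it is proved in \cite{IK2} for tight-neighborly triangulations and for tight triangulations of $(n-1)$-connected $2n$-manifolds.

In fact Theorem \ref{IK} does not extend word for word. K\"uhnel and Lutz \cite{KL} found an $\F_2$-tight 13-vertex triangulation $M$ of the 5-manifold $SU(3)/SO(3)$. It is a rational homology sphere other than the boundary of a simplex, so the boundary of any minimal non-face shows that it is not $\Q$-tight. Hence it is not $\Q$-Golod, and $Z_M$ is not a suspension. Our aim is to find coefficients for which the equivalence survives.

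Ring spectra are assumed to be homotopy associative and commutative, and $\Sph$ denotes the sphere spectrum. When speaking of stable maps, we identify a non-empty complex with its reduced suspension spectrum. For disjoint non-empty $I,J\subset[m]$, let $\iota_{I,J}\colon K_{I\sqcup J}\to K_I*K_J$ be the inclusion.

\begin{definition}
Let $E$ be a ring spectrum, and let $K$ be connected.
\begin{enumerate}
\item $K$ is \emph{$E$-tight} if the unit map $K_I\to E\wedge K_I$ extends over $K$ for each $\emptyset\ne I\subset[m]$.
\item $K$ is \emph{weakly $E$-Golod} if the composite of $\iota_{I,J}$ with the unit map $K_I*K_J\to E\wedge(K_I*K_J)$ is null for all disjoint non-empty $I,J\subset[m]$.
\end{enumerate}
\end{definition}

For $E=H\F$, these are $\F$-tightness and the weak $\F$-Golodness of \cite{IK2}. For a ring $R$, we abbreviate $HR$-tight to \emph{$R$-tight}. This means that every $j_I$ has a left inverse on reduced chains over $R$, up to chain homotopy. A closed $d$-manifold $M$ is \emph{$E$-orientable} if some class $[M]\in E_d(M)$ restricts to a unit of $E_d(M,M-x)\cong\pi_0(E)$ at every point $x$. Our main theorem is the following.

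\begin{theorem}\label{main}
Let $R$ be a subring of $\Q$, and let $M$ be a triangulation of a closed connected $d$-manifold such that $H_i(M;R)=0$ for $1<i<c$, where $2\le c\le d$. Let $E$ be a connective ring spectrum with $\pi_0(E)=R$ whose unit induces isomorphisms
\[
  \pi_i(\Sph)\otimes R\cong\pi_i(E)\qquad\text{for }i\le d-2c-1.
\]
If $M$ is $E$-orientable, then the following are equivalent:
\begin{enumerate}
\item $M$ is weakly $E$-Golod;
\item $M$ is $E$-tight;
\item the $R$-localization of $Z_M$ is a suspension.
\end{enumerate}
\end{theorem}

The choice $c=2$ puts no condition on the homology of $M$. With $R=\Z$ and $c=2$, one may take $E=ko$ for smooth spin manifolds with $d\le 7$, and $E=M\mathrm{String}$ for string manifolds with $d\le 11$. The choice $E=\Sph$ is allowed for every $d$. It gives the following corollary, whose hypothesis holds for all orientable 3-manifolds.

\begin{corollary}\label{framed}
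For a triangulation $M$ of a closed connected stably parallelizable manifold of any dimension $\ge 2$, the following are equivalent:
\begin{enumerate}
\item every $\iota_{I,J}$ is stably null-homotopic;
\item every inclusion $M_I\to M$ has a stable left homotopy inverse;
\item $Z_M$ is a suspension.
\end{enumerate}
\end{corollary}

The remaining results use only ordinary coefficients. The first has no restriction on the dimension.

\begin{theorem}\label{wedge}
Let $M$ be a triangulation of a closed connected orientable manifold of dimension $\ge 2$ in which the complement of a point is stably a wedge of spheres. Then the following are equivalent:
\begin{enumerate}
\item $M$ is Golod over every field;
\item $M$ is tight over every field;
\item $Z_M$ is a suspension.
\end{enumerate}
\end{theorem}

The hypothesis holds for products of spheres and for orientable $(n-1)$-connected $2n$-manifolds, and it is preserved by connected sums. So it covers the orientable manifolds in both families of \cite{IK2} mentioned above. At a single prime, Theorem \ref{main} gives:

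\begin{corollary}\label{local}
Let $p$ be a prime, and let $M$ be a triangulation of a closed connected orientable $d$-manifold with $2\le d\le 2p+1$ and with no $p$-torsion in its integral homology. Then $M$ is $\F_p$-Golod if and only if it is $\F_p$-tight, if and only if the $p$-localization of $Z_M$ is a suspension.
\end{corollary}

Dimension six is the first in which Theorem \ref{main} may require more than $H\Z$. There we give a criterion valid for all orientable manifolds.

\begin{theorem}\label{six}
Let $M$ be a triangulation of a closed connected orientable 6-manifold. Then $Z_M$ is a suspension if and only if $M$ is $\Z$-tight and one of the following holds:
\begin{enumerate}
\item $w_2(M)\ne 0$;
\item $x^2=0$ for all $x\in H^2(M;\F_2)$.
\end{enumerate}
\end{theorem}

We do not know whether some $\Z$-tight 6-manifold violates both conditions. Thus we do not decide whether $\Z$-tightness alone always suffices; see Section \ref{problems}.

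Several ideas come from earlier work. Homotopical versions of Golodness, including stable triviality of the maps $\iota_{I,J}$, are due to Beben and Grbi\'c \cite{BG1,BG2} and to Iriye and Kishimoto \cite{IK1}, who also used connectivity estimates to desuspend $Z_K$. The fat-wedge filtration is from \cite{IK1}. Our duality argument adapts \cite[Section 3]{IK2}, and the idea of comparing $K_I$ with $K$ by moving weight between vertices appears in \cite[Proposition 7.2]{IK2} and \cite{IK3}.

Section \ref{tightness} establishes basic properties of $R$-tight complexes, and Section \ref{weak} derives $E$-tightness from weak $E$-Golodness. Section \ref{mac} constructs a coaction on $Z_K$, which Section \ref{desuspension} uses to desuspend $Z_K$. The results above are proved in Section \ref{proofs}, and Section \ref{problems} states what is left open.

\medskip
\noindent\textit{Conventions.} We fix a subring $R\subset\Q$. Unless otherwise indicated, homology has coefficients in $R$. Spectra and simply connected spaces are localized at $R$. We write $\{X,Y\}$ for the group of stable maps.

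\section{Tightness}\label{tightness}

In this section we record consequences of $R$-tightness and explain how to remove the first homology from a tight complex. If $K$ is $R$-tight, then each $j_I$ is split injective in homology, and surjective in cohomology with coefficients in any $R$-module. If $E$ is connective with $\pi_0(E)=R$, then the map $E\to HR$ shows that $E$-tight complexes are $R$-tight.

\begin{lemma}\label{H1}
If $K$ is $R$-tight, then each $K_I$ is connected and $H_1(K_I)$ is free.
\end{lemma}

\begin{proof}
The group $\widetilde H_0(K_I)$ injects into $\widetilde H_0(K)=0$. For $v\in I$ and $|I|\ge 2$, we have $K_I/K_{I-v}\simeq\Sigma\lk_{K_I}(v)$, and hence an exact sequence
\[
  0\to H_1(K_{I-v})\to H_1(K_I)\to\widetilde H_0(\lk_{K_I}(v)).
\]
The last module is free, so the claim follows by induction on $|I|$.
\end{proof}

\begin{lemma}\label{fields}
Suppose that $H_*(K)$ is free and that $K$ is $\F$-tight for every field $\F$ which is a quotient of $R$. Then $K$ is $R$-tight.
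\end{lemma}

\begin{proof}
Let $p$ be a prime which is not invertible in $R$. The mod $p$ Bockstein spectral sequence of $K$ has no non-zero differentials, and $j_I$ is injective on the first page. By induction on the page, the spectral sequence of $K_I$ has no non-zero differentials either. So $H_*(K_I)$ is free. Now $H_*(K_I)\to H_*(K)$ is a map of finitely generated free modules which is injective modulo every maximal ideal, so it is split injective. Since the homology is free, a splitting is realized on chains.
\end{proof}

Fix $c\ge 2$, and let $\bK$ be the union of $K$ with the $c$-skeleton of the simplex on $[m]$. Every full subcomplex $\bK_I$ is $(c-1)$-connected.

\begin{lemma}\label{extend}
Let $P$ be a $(c-1)$-connected spectrum. A stable map $u\colon\bK_I\to P$ extends over $\bK$ if its restriction to $K_I$ extends over $K$.
\end{lemma}

\begin{proof}
Since $K\cap\bK_I=K_I$, the map $u$ extends over $K\cup\bK_I$. The remaining cells of $\bK$ have dimension $\le c$, so they give no obstruction.
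\end{proof}

\begin{lemma}\label{fill}
Suppose that $K$ is $R$-tight and $H_i(K)=0$ for $1<i<c$. Then the stable map $K_I\to\bK_I\vee K$ whose components are the inclusions has a left inverse.
\end{lemma}

\begin{proof}
By Lemma \ref{H1}, there are a wedge of circles $C$ and a stable map $\sigma\colon C\to K_I$ which is an isomorphism on $H_1$. Every homomorphism $H_1(K)\to R$ is an $R$-linear combination of homomorphisms induced by maps $|K|\to S^1$. Since $j_I$ is split injective on $H_1$, we obtain a stable map $\rho\colon K\to C$ with $\rho j_I\sigma\simeq 1$. Let $\pi\colon K_I\to K'$ be the cofiber of $\sigma$. Then
\[
  (\pi,\rho j_I)\colon K_I\to K'\vee C
\]
is an equivalence. By tightness, $H_i(K_I)=0$ for $1<i<c$, so $K'$ is $(c-1)$-connected. As $\bK_I$ is obtained from $K_I$ by attaching cells of dimension $\le c$, the map $\pi$ extends over $\bK_I$. Thus the above equivalence factors through $\bK_I\vee K$.
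\end{proof}

\section{Weak Golodness}\label{weak}

Let $M$ be a triangulation of a closed connected $E$-orientable $d$-manifold. We use duality in the following form \cite[Part III, \S10]{A}. For each subcomplex $A$ of $M$ and each $E$-module spectrum $F$, the cap product with $[M]$ is an isomorphism
\begin{equation}\label{duality}
  F^n(|A|)\xrightarrow{\cong}F_{d-n}(|M|,|M|-|A|).
\end{equation}
As for ordinary homology, this follows from the case of a simplex by the Mayer--Vietoris sequence.

\begin{proposition}\label{Golod to tight}
If $M$ is weakly $E$-Golod, then it is $E$-tight.
\end{proposition}

\begin{proof}
Let $[m]=I\sqcup J$ with $I,J\ne\emptyset$. Let $N_I\subset|M|$ be the set of points whose barycentric coordinates in $I$ have sum $\ge 1/2$, and define $N_J$ in the same way. These subpolyhedra cover $|M|$. The inclusions $|M_I|\subset N_I\subset|M|-|M_J|$ and $|M_J|\subset N_J$ are homotopy equivalences. For $A=M_J$, the cap product \eqref{duality} is induced by the map
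\[
  \delta\colon|M|_+\to(|M|/N_I)\wedge(N_J)_+
\]
which sends $x\in N_J$ to $x\wedge x$ and all other points to the basepoint. Let $\partial\colon|M|/N_I\to\Sigma(N_I)_+$ be the connecting map, and put
\[
  \gamma=(\partial\wedge 1)\circ\delta\colon M_+\to\Sigma(M_I)_+\wedge(M_J)_+.
\]

The same construction applies to the join $M_I*M_J$ and gives a map $\gamma'$ with the same target. Since $\iota_{I,J}$ preserves barycentric coordinates, $\gamma\simeq\gamma'\circ(\iota_{I,J})_+$. Moreover, $\gamma'$ sends a vertex in $I$ to the basepoint. So $\gamma$ factors through the reduced stable map $\iota_{I,J}$, and by assumption it is zero in $E$-homology. In particular $\gamma_*[M]=0$.

It follows that $\partial(y\frown[M])=0$ for every $E$-module $F$ and every $y\in F^*(M_J)$. By \eqref{duality}, the map $\partial\colon F_*(M,M_I)\to F_{*-1}(M_I)$ is zero. Take $F=E\wedge D(M/M_I)$, where $D$ denotes the Spanier--Whitehead dual. In degree zero, $\partial$ becomes
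\[
  \{M/M_I,\,E\wedge M/M_I\}\to\{M/M_I,\,E\wedge\Sigma(M_I)_+\}.
\]
Evaluating it on the unit map, we see that $M/M_I\to\Sigma M_I\to E\wedge\Sigma M_I$ is null. Equivalently, $M_I\to E\wedge M_I$ extends over $M$.
\end{proof}

\section{Moment-angle complex}\label{mac}

In this section $K$ is a connected complex with vertex set $[m]$. We recall the fat-wedge filtration of $Z_K$ and then construct a coaction. Put
\[
  C(K)=\bigl\{t\in[0,1]^m\bigm|\{i\mid t_i>0\}\in K\bigr\},\qquad\|t\|=\max_it_i.
\]
Then $C(K)$ is the cone on $\{\|t\|=1\}\cong|K|$, so $S(K)=C(K)/\{\|t\|=1\}$ is the unreduced suspension of $|K|$. Let $T=(S^1)^m$. We write a point of $Z_K$ as $(t,x)\in C(K)\times T$, where $z_i=(1-t_i)x_i$. The coordinate $x_i$ is determined unless $t_i=1$.

For $\emptyset\ne I\subset[m]$, let $p_I\colon T\to S^I=\bigwedge_{i\in I}S^1$ be the projection, and put
\[
  X_I=\Sigma^{|I|}|K_I|,\qquad Y_I=S(K_I)\wedge S^I\simeq\Sigma X_I.
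\]
Define $q_I\colon Z_K\to Y_I$ by $q_I(t,x)=t_I\wedge p_I(x)$, where $t_I$ is obtained from $t$ by setting the coordinates outside $I$ to zero. Let $e_i\colon Z_K\to Z_K$ replace $z_i$ by the basepoint $1$. The maps $e_i$ are commuting idempotents, and
\begin{equation}\label{qe}
  q_Ie_i=*\quad(i\in I),\qquad q_Ie_i=q_I\quad(i\notin I).
\end{equation}
For $L\subset[m]$, let $Z(L)\cong Z_{K_L}$ be the subspace of $Z_K$ on which $z_i=1$ for all $i\notin L$. Put $W(L)=\bigcup_{i\in L}Z(L-i)$.

\begin{theorem}[{\cite{BBCG}, \cite[Sections 4 and 5]{IK1}}]\label{FWF}
Let $\emptyset\ne L\subset[m]$.
\begin{enumerate}
\item Up to homotopy, $Z(L)$ is obtained from $W(L)$ by attaching a cone along a map $\omega_L\colon\Sigma^{|L|}|K_L|\to W(L)$, and $q_L$ induces a homotopy equivalence $Z(L)/W(L)\simeq Y_L$.
\item The maps $q_I$ give stable equivalences
\[
  Z(L)\to\bigvee_{\emptyset\ne I\subset L}Y_I,\qquad W(L)\to\bigvee_{\emptyset\ne I\subsetneq L}Y_I.
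\]
\end{enumerate}
\end{theorem}

In \cite{IK1} the disc is modelled by the reduced cone on $S^1$. This makes no difference, since collapsing the radius $[0,1]$ is a homotopy equivalence of pointed pairs. The spaces $Z(L)$ and $W(L)$ are built from a point by attaching cones on connected spaces, so they are simply connected. We say that $Z_K$ \emph{splits} if $Z_K\simeq\bigvee_{I\ne\emptyset}Y_I$.

The next fact is well known; see \cite{BG1} and \cite[Section 6]{IK1}.

\begin{lemma}\label{suspension to Golod}
If $Z_K$ is a suspension, then every $\iota_{I,J}$ is stably null.
\end{lemma}

\begin{proof}
Since $C(K_I*K_J)=C(K_I)\times C(K_J)$, we have $Y_I\wedge Y_J=S(K_I*K_J)\wedge S^{I\sqcup J}$. The reduced diagonal $\Delta$ of $Z_K$ satisfies
\[
  (q_I\wedge q_J)\circ\Delta=(S(\iota_{I,J})\wedge 1)\circ q_{I\sqcup J}.
\]
The left side is null, and $q_{I\sqcup J}$ has a stable right inverse by Theorem \ref{FWF}.
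\end{proof}

The following coaction brings the inclusions $j_I$ into the homotopy theory of $Z_K$. Note that $S(K)\wedge T$ is the suspension of a connected space.

\begin{lemma}\label{coaction}
There is a map $\mu\colon Z_K\to Z_K\vee(S(K)\wedge T)$ whose first component is homotopic to the identity and whose second component $\psi$ satisfies
\[
  (1\wedge p_I)\circ\psi\simeq(S(j_I)\wedge 1)\circ q_I\qquad\text{for all }\emptyset\ne I\subset[m].
\]
\end{lemma}

\begin{proof}
The subspace $N=\{(t,x)\mid\|t\|\le 1/2\}$ of $Z_K$ deformation retracts onto $T$. Since every vertex belongs to $K$, the torus $T$ can be contracted in $Z_K$ one coordinate at a time. By the homotopy extension property, the identity of $Z_K$ is homotopic to a map $g$ with $g(N)=*$.

Define $\psi(t,x)=2t\wedge x$, where a vector of norm $\ge 1$ is read as the basepoint of $S(K)$. This map is constant outside $N$, so $\mu=(g,\psi)$ takes values in the wedge.

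The maps $\lambda t\wedge x$ for $1\le\lambda\le 2$ deform $\psi$ to $t\wedge x$. Then the homotopy
\[
  (t,x)\mapsto(t_I+\lambda t_{[m]-I})\wedge p_I(x),\qquad 0\le\lambda\le 1,
\]
joins $t\wedge p_I(x)$ to $(S(j_I)\wedge 1)q_I(t,x)$. It is well defined, because its value is the basepoint if $t_i=1$ for some $i\in I$, and it does not involve $x_i$ for $i\notin I$.
\end{proof}

\section{Desuspension}\label{desuspension}

In this section we show that stable information suffices to split $Z_K$. We need two classical facts about loop spaces \cite[Chapters VII and XI]{W}.

First, let $X$ be a connected CW complex. The products of copies of the stable map $X\to\Omega\Sigma X\to(\Omega\Sigma X)_+$ define a multiplicative stable map
\begin{equation}\label{James}
  \bigvee_{r\ge 0}X^{\wedge r}\to(\Omega\Sigma X)_+,
\end{equation}
natural in $X$. It is an equivalence by the Bott--Samelson theorem. We call $r$ the \emph{length}. The projection to length one is the stable evaluation map $\Omega\Sigma X\to X$. Indeed, the evaluation is the identity on $X$, and it vanishes on lengths $\ge 2$ because it takes the loop product to the sum.

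Second, let $X$ be a finite wedge of connected CW complexes. The Hilton--Milnor theorem gives a homotopy equivalence
\begin{equation}\label{HM}
  \Omega\Sigma X\simeq\prod_b\Omega\Sigma X_b.
\end{equation}
Here $b$ runs over the basic products in the wedge summands, and $X_b$ is the smash product of the summands occurring in $b$, with multiplicity. It is natural with respect to maps of the individual summands.

\begin{definition}
A family of stable maps $u_I\colon K_I\to P_I$, indexed by $\emptyset\ne I\subset[m]$, is \emph{faithful} if the induced map
\[
  \{K_L,\,\Sigma^eK_{I_1}\wedge\cdots\wedge K_{I_r}\}\to\{K_L,\,\Sigma^eP_{I_1}\wedge\cdots\wedge P_{I_r}\}
\]
is injective whenever $e\ge 1$, $r\ge 2$ and $L=I_1\cup\cdots\cup I_r$.
\end{definition}

\begin{proposition}\label{criterion}
Suppose that every $K_I$ is connected, and let $u_I\colon K_I\to P_I$ be a faithful family. Suppose that there are a map $f\colon Z_K\to\Sigma B$ with $B$ a connected CW complex, and stable maps $v_I\colon\Sigma B\to\Sigma^{|I|+1}P_I$, such that
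\[
  v_I\circ f\simeq(\Sigma^{|I|+1}u_I)\circ q_I\qquad\text{for all }I.
\]
Then $Z_K$ splits.
\end{proposition}

\begin{proof}
By induction on $|L|$, we construct maps $s_L\colon Y_L\to Z(L)$ with
\begin{equation}\label{sections}
  q_Ls_L\simeq 1,\qquad e_is_L\simeq *\quad(i\in L).
\end{equation}
By \eqref{qe}, such maps satisfy $q_Js_I\simeq *$ for $J\ne I$. So by Theorem \ref{FWF} they will give a homology isomorphism $\bigvee_IY_I\to Z_K$, which is a homotopy equivalence.

If $|L|=1$, then $Y_L$ is contractible. Let $|L|\ge 2$, suppose that $s_I$ is given for $I\subsetneq L$, and put
\[
  X=\bigvee_{\emptyset\ne I\subsetneq L}X_I,\qquad A=\Sigma^{|L|-1}|K_L|.
\]
For the reason just given, the maps $s_I$ define a homotopy equivalence $s\colon\Sigma X\to W(L)$. Let $\alpha\colon A\to\Omega\Sigma X$ be the adjoint of $s^{-1}\omega_L$. For $i\in L$, let $\varepsilon_i\colon X\to X$ collapse the summands $X_I$ with $i\in I$ and fix the others. Then $e_is\simeq s\,\Sigma\varepsilon_i$ by \eqref{sections}. Both $e_i\colon W(L)\to W(L)$ and $f|_{W(L)}$ extend over $Z(L)$, so
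\begin{equation}\label{null}
  (\Omega\Sigma\varepsilon_i)\circ\alpha\simeq *\quad(i\in L),\qquad\Omega(fs)\circ\alpha\simeq *.
\end{equation}

\emph{Step 1: $\alpha$ is stably null.} By \eqref{James}, the stable class of $\alpha$ has a component
\[
  \alpha_w\in\{A,X_{I_1}\wedge\cdots\wedge X_{I_r}\}
\]
for each word $w=(I_1,\ldots,I_r)$ of proper non-empty subsets of $L$. If some $i\in L$ lies in no $I_k$, then $\varepsilon_i$ is the identity on this summand, and $\alpha_w=0$ by \eqref{null}. So only words with $I_1\cup\cdots\cup I_r=L$ contribute. For these, $r\ge 2$ and
\[
  \alpha_w\in\{K_L,\Sigma^eK_{I_1}\wedge\cdots\wedge K_{I_r}\},\qquad e=1+|I_1|+\cdots+|I_r|-|L|\ge 1.
\]

Suppose that some $\alpha_w$ is non-zero. Let $r$ be the least length of such a word, and let $\alpha_r\colon A\to X^{\wedge r}$ be the length $r$ part of $\alpha$. The loop map $\Omega(fs)$ induces a multiplicative map $\bigvee_kX^{\wedge k}\to\bigvee_kB^{\wedge k}$. It sends $X$ into lengths $\ge 1$, with length one component $h=\Sigma^{-1}(fs)$. So it sends $X^{\wedge k}$ into lengths $\ge k$, with length $k$ component $h^{\wedge k}$. Then \eqref{null} and the minimality of $r$ give $h^{\wedge r}\alpha_r=0$.

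Let $v\colon B\to\bigvee_{I\subsetneq L}\Sigma^{|I|}P_I$ have components $\Sigma^{-1}v_I$. By the hypothesis on $f$, we have $vh=\bigvee_I\Sigma^{|I|}u_I$. So composing with $v^{\wedge r}$ shows that $u_{I_1}\wedge\cdots\wedge u_{I_r}$ annihilates $\alpha_w$ for every word $w$ of length $r$. This contradicts faithfulness.

\emph{Step 2: $\alpha$ is null.} Let $\beta_b\colon A\to\Omega\Sigma X_b$ be the components of $\alpha$ in \eqref{HM}. If some $i\in L$ lies in none of the subsets occurring in $b$, then $\beta_b\simeq *$ by naturality and \eqref{null}. Otherwise these subsets cover $L$. Since each $X_I$ is $|I|$-connected, $\Omega\Sigma X_b$ is then $|L|$-connected, whereas $\dim A\le 2|L|-2$. The map $\beta_b$ factors through $\alpha$, so it is stably null by Step 1, and hence null by the Freudenthal suspension theorem.

\emph{Step 3: construction of $s_L$.} We have shown that $\omega_L\simeq *$, so $q_L\colon Z(L)\to Y_L$ has a right homotopy inverse $s'$. The group $[Y_L,Z(L)]$ is abelian since $Y_L$ is a double suspension, and the maps $e_i$ act on it by commuting idempotents. By \eqref{qe}, the element $s_L=\prod_{i\in L}(1-e_i)s'$ satisfies \eqref{sections}.
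\end{proof}

We apply this proposition twice, first to $\bK$ and then to $K$.

\begin{corollary}\label{splitting}
Let $K$ be $R$-tight with $H_i(K)=0$ for $1<i<c$. Suppose that $\bK$ has a faithful family $u_I\colon\bK_I\to P_I$ such that each $u_I$ extends over $\bK$. Then $Z_K$ splits.
\end{corollary}

\begin{proof}
Let $g_I\colon\bK\to P_I$ extend $u_I$. By Lemma \ref{coaction} for $\bK$, Proposition \ref{criterion} applies with $f=\psi$ and $v_I=(\Sigma^{|I|+1}g_I)(1\wedge p_I)$. So $Z_{\bK}$ splits. Hence the target of
\[
  f\colon Z_K\xrightarrow{\mu}Z_K\vee(S(K)\wedge T)\subset Z_{\bK}\vee(S(K)\wedge T)
\]
is the suspension of a connected complex. The maps $K_I\to\bK_I\vee K$ of Lemma \ref{fill} have left inverses, so they form a faithful family for $K$. By Lemmas \ref{H1} and \ref{coaction}, Proposition \ref{criterion} applies to this family with $v_I=q_I\vee(1\wedge p_I)$, where $q_I$ is taken for $\bK$.
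\end{proof}

\begin{lemma}\label{connectivity}
Suppose that $\dim K\le d$ and $2\le c\le d$. A family $u_I\colon\bK_I\to P_I$ is faithful if each $P_I$ is $(c-1)$-connected and the fiber of each $u_I$ is $(d-c-1)$-connected.
\end{lemma}

\begin{proof}
Write $\Sigma^eu_{I_1}\wedge\cdots\wedge u_{I_r}$ as a composite of $r$ maps, each changing one factor. The fiber of each of them has homotopy only in degrees
\[
  \ge e+(d-c)+(r-1)c\ge d+1.
\]
Since $\dim\bK_L\le d$, each of them is injective on $\{\bK_L,-\}$.
\end{proof}

We can now prove that tightness implies splitting. Here $K$ need not be a manifold.

\begin{theorem}\label{complex}
Let $c,d$ and $E$ be as in Theorem \ref{main}. If $K$ is an $E$-tight complex of dimension $\le d$ with $H_i(K)=0$ for $1<i<c$, then $Z_K$ splits.
\end{theorem}

\begin{proof}
Put $k=\max\{0,d-2c-1\}$, and let $E'$ be the $k$-th Postnikov section of $E$. By assumption, the fiber of the unit $\Sph\to E'$ is $k$-connected. Let $u_I\colon\bK_I\to E'\wedge\bK_I$ be the unit map. Its target is $(c-1)$-connected, and its fiber is $(k+c)$-connected with $k+c\ge d-c-1$. So the family is faithful by Lemma \ref{connectivity}.

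The restriction of $u_I$ to $K_I$ factors through $K_I\to E\wedge K_I$, so it extends over $K$. By Lemma \ref{extend}, $u_I$ extends over $\bK$. Since $K$ is $R$-tight, Corollary \ref{splitting} applies.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{Golod to tight} gives (1) $\Rightarrow$ (2), Theorem \ref{complex} gives (2) $\Rightarrow$ (3), and Lemma \ref{suspension to Golod} gives (3) $\Rightarrow$ (1).
\end{proof}

Corollary \ref{framed} is the case $R=\Z$, $c=2$ and $E=\Sph$, because a stable framing gives an $\Sph$-orientation by the Pontryagin--Thom construction.

\begin{proof}[Proof of Corollary \ref{local}]
If $Z_M$ is $p$-locally a suspension, then $M$ is $\F_p$-Golod by \cite{BBP}. If $M$ is $\F_p$-Golod, then it is $\F_p$-tight by \cite[Theorem 3.4]{IK2}. If $M$ is $\F_p$-tight, then it is $\Z_{(p)}$-tight by Lemma \ref{fields}. Now $\pi_i(\Sph)_{(p)}=0$ for $0<i\le 2p-4$, and $d-5\le 2p-4$. So Theorem \ref{main} applies with $c=2$ and $E=H\Z_{(p)}$.
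\end{proof}

For the rest of this section, $R=\Z$ and $c=2$.

\begin{proof}[Proof of Theorem \ref{wedge}]
The implications (3) $\Rightarrow$ (1) $\Rightarrow$ (2) follow from \cite{BBP} and \cite[Theorem 3.4]{IK2}. Assume (2), and let $d=\dim M$. The homology of $M$ is free, so $M$ is $\Z$-tight by Lemma \ref{fields}. Let $u_I\colon\overline M_I\to P_I$ be the $(d-3)$-rd Postnikov section of the spectrum $\overline M_I$. This family is faithful by Lemma \ref{connectivity}. By Lemma \ref{extend} and Corollary \ref{splitting}, it suffices to extend $u_I|_{M_I}$ over $M$ for $I\ne[m]$.

Choose a vertex $v\notin I$, and put $M^\circ=|M|-\{v\}$. The map $\widetilde H_*(M_I)\to\widetilde H_*(M^\circ)$ has a left inverse $\ell$, since its composite into $\widetilde H_*(M)$ has one. Let $V$ be a wedge of spheres with the same homology as $M_I$. Since $M^\circ$ is stably a wedge of spheres, $\ell$ is realized by a stable map $M^\circ\to V$. Its restriction to $M_I$ is a homology isomorphism, and hence a stable equivalence. So $M_I$ is a stable retract of $M^\circ$, and $u_I|_{M_I}$ extends over $M^\circ$. It extends further over $M$, because the cofiber of $M^\circ\to M$ is stably $S^d$ and $\pi_{d-1}(P_I)=0$.
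\end{proof}

We turn to Theorem \ref{six}. The obstruction appearing there exists in every dimension.

\begin{proposition}\label{spin}
Let $M$ be a triangulation of a closed connected orientable $d$-manifold with $w_2(M)=0$. If $Z_M$ is a suspension, then $x^2=0$ for all $x\in H^2(M;\F_2)$.
\end{proposition}

\begin{proof}
Let $E$ be the first Postnikov section of $\Sph$. It is a ring spectrum, and it is the fiber of $\Sq^2\colon H\Z\to\Sigma^2H\F_2$. The obstruction to lifting the integral fundamental class to $E_d(M)$ is dual to $\Sq^2\colon H^{d-2}(M;\F_2)\to H^d(M;\F_2)$. By the Wu formula, this map is multiplication by $w_2(M)=0$. So $M$ is $E$-orientable, and it is $E$-tight by Lemma \ref{suspension to Golod} and Proposition \ref{Golod to tight}.

We show by induction on $|L|$ that $\Sq^2$ vanishes on $H^2(M_L;\F_2)$, the case $|L|=1$ being trivial. Let $\theta$ generate $H^0(E;\F_2)$. The cofiber of $\Sph\to E$ is 2-connected, so $\Sq^1\theta=\Sq^2\theta=0$. Take $v\in L$ and an extension $g\colon M_L\to E\wedge M_{L-v}$ of the unit map. Then $\sigma(x)=g^*(\theta\times x)$ is a section of the restriction $\widetilde H^*(M_L;\F_2)\to\widetilde H^*(M_{L-v};\F_2)$, and it commutes with $\Sq^2$.

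Every $y\in H^2(M_L;\F_2)$ has the form $\sigma(x)+z$, where $z$ is pulled back from the suspension $M_L/M_{L-v}\simeq\Sigma\lk_{M_L}(v)$. Therefore $\Sq^2y=\sigma(\Sq^2x)+z^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
If $Z_M$ is a suspension, then $M$ is $\Z$-tight by Lemma \ref{suspension to Golod} and Proposition \ref{Golod to tight}, and (1) or (2) holds by Proposition \ref{spin}.

Conversely, let $M$ be $\Z$-tight, and put $K=\overline M$. Then $K$ is $\Z$-tight by Lemma \ref{extend}. Each $K_L$ is simply connected and has the same cohomology as $M_L$ in degrees $\ge 4$. By Corollary \ref{splitting}, it suffices to find a faithful family $u_I\colon K_I\to P_I$ whose members extend over $K$. Let $G$ be the cofiber of $\Sph\to H\Z$. It is 1-connected with $\pi_2(G)=\F_2$. The generator of $H^2(G;\F_2)$ pulls back to $\Sq^2\theta$, where $\theta$ generates $H^0(H\Z;\F_2)$.

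\emph{Case} (1). Let $u_I\colon K_I\to H\Z\wedge K_I$ be the unit map, which extends over $K$. The spectrum $X=\Sigma^eK_{I_1}\wedge\cdots\wedge K_{I_r}$ is 4-connected for $e\ge 1$ and $r\ge 2$. Using the multiplication of $H\Z$, we see that the family is faithful if $\{K_L,X\}\to\{K_L,H\Z\wedge X\}$ is always injective. The kernel of this map is the image of
\begin{equation}\label{kernel}
  \{K_L,\Sigma^{-1}G\wedge X\}\cong H^6(K_L;\pi_5(X)\otimes\F_2).
\end{equation}
This group is zero for $L\ne[m]$.

For $L=[m]$, choose a map to $X$ from a finite wedge of 5-spheres which is surjective on $\pi_5$. It induces a surjection on the groups \eqref{kernel}, so by naturality we may assume $X=S^5$. The kernel is then the cokernel of
\[
  H^4(M;\Z)\to H^4(M;\F_2)\xrightarrow{\Sq^2}H^6(M;\F_2).
\]
The first map is surjective, because $H^5(M;\Z)\cong H_1(M;\Z)$ is free by Lemma \ref{H1}. The second is multiplication by $w_2(M)\ne 0$, so it is surjective by Poincar\'e duality. Thus the family is faithful.

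\emph{Case} (2). The operation $\Sq^2$ vanishes on $H^2(K;\F_2)$, and hence on each $H^2(K_I;\F_2)$ by tightness. The spectrum $G\wedge K_I$ is 3-connected, and its fourth homotopy group is $\pi=H_2(K_I;\F_2)$. Let $P_I$ be the fiber of
\[
  \kappa\colon H\Z\wedge K_I\to G\wedge K_I\to\Sigma^4H\pi.
\]
By the octahedral axiom, the unit map lifts to a map $u_I\colon K_I\to P_I$ whose cofiber is the 4-connected cover of $G\wedge K_I$. So $P_I$ is 1-connected and the fiber of $u_I$ is 3-connected. By Lemma \ref{connectivity}, the family is faithful.

Let $g\colon K\to H\Z\wedge K_I$ extend the unit map. The coordinates of $\kappa$ are the classes $\Sq^2\theta\times x$ with $x\in H^2(K_I;\F_2)$. Since $\Sq^1\theta=0$ and $\Sq^2x=0$, the Cartan formula gives
\[
  g^*(\Sq^2\theta\times x)=\Sq^2g^*(\theta\times x)=0.
\]
So $g$ lifts to a map $g'\colon K\to P_I$. The difference $g'|_{K_I}-u_I$ comes from $\{K_I,\Sigma^3H\pi\}=H^3(K_I;\pi)$. By tightness, every class in this group extends over $K$. Correcting $g'$ by such an extension, we obtain an extension of $u_I$ over $K$.
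\end{proof}

\section{Further problems}\label{problems}

The orientability hypothesis in Theorem \ref{main} cannot simply be dropped. For the 9-vertex triangulation $M$ of $\mathbb{C}P^2$, the space $Z_M$ is a suspension by \cite[Theorem 7.4]{IK2}. But $M$ is not $\Sph$-tight, as the last two paragraphs of the proof of Proposition \ref{spin} show. On the other hand, we know no manifold to which Theorem \ref{main} applies and for which $E$-tightness is strictly stronger than $R$-tightness. The following question therefore remains open.

\begin{problem}\label{problem}
Is $Z_M$ a suspension for every $\Z$-tight triangulation $M$ of a closed manifold?
\end{problem}

By Corollary \ref{framed}, for stably parallelizable manifolds this asks whether splittings of all the inclusions $M_I\to M$ on chains force splittings in stable homotopy. By Theorem \ref{six}, Problem \ref{problem} has a negative answer in dimension six exactly when the next problem has a positive one.

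\begin{problem}
Is there a $\Z$-tight triangulation of a closed spin 6-manifold with a class $x\in H^2(M;\F_2)$ such that $x^2\ne 0$?
\end{problem}

Finally, non-orientable manifolds are never $\Z$-tight, and our results do not extend the non-orientable case of Theorem \ref{IK}.

\begin{thebibliography}{BBCG}

\bibitem[A]{A} J.F. Adams, \emph{Stable Homotopy and Generalised Homology}, University of Chicago Press, 1974.

\bibitem[BBCG]{BBCG} A. Bahri, M. Bendersky, F.R. Cohen and S. Gitler, The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces, Adv. Math. \textbf{225} (2010), 1634--1668.

\bibitem[BBP]{BBP} I.V. Baskakov, V.M. Buchstaber and T.E. Panov, Cellular cochain algebras and torus actions, Russian Math. Surveys \textbf{59} (2004), 562--563.

\bibitem[BG1]{BG1} P. Beben and J. Grbi\'c, Configuration spaces and polyhedral products, Adv. Math. \textbf{314} (2017); arXiv:1409.4462.

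\bibitem[BG2]{BG2} P. Beben and J. Grbi\'c, $\frac{n}{3}$-neighbourly moment-angle complexes and their unstable splittings, arXiv:1510.05283.

\bibitem[IK1]{IK1} K. Iriye and D. Kishimoto, Fat-wedge filtration and decomposition of polyhedral products, Kyoto J. Math. \textbf{59} (2019); arXiv:1412.4866.

\bibitem[IK2]{IK2} K. Iriye and D. Kishimoto, Golod and tight 3-manifolds, arXiv:2102.00190.

\bibitem[IK3]{IK3} K. Iriye and D. Kishimoto, Tight complexes are Golod, arXiv:2302.02532.

\bibitem[IY]{IY} K. Iriye and T. Yano, A Golod complex with non-suspension moment-angle complex, arXiv:1601.03472.

\bibitem[KSV]{KSV} D. Kishimoto, D. Stanley and C.G. Valenzuela Ruiz, Moment angle complexes and duality for tight manifolds, arXiv:2604.16739.

\bibitem[KL]{KL} W. K\"uhnel and F.H. Lutz, A census of tight triangulations, Period. Math. Hungar. \textbf{39} (1999), 161--183.

\bibitem[W]{W} G.W. Whitehead, \emph{Elements of Homotopy Theory}, Graduate Texts in Mathematics \textbf{61}, Springer, 1978.

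\end{thebibliography}

\end{document}
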